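\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\f}{\infty}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity and spectrality]{Rigidity and Spectrality of Infinite Convolutions with Nearly Consecutive Digits}
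\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_k\ge2$ be integers, and let $B_k$ be a set of $b_k$ integers, $c_k$ of which lie outside $\{0,1,\dots,b_k-1\}$. Li, Miao and Wang proved that
$$\mu=\delta_{N_1^{-1}B_1}*\delta_{(N_1N_2)^{-1}B_2}*\cdots$$
is spectral when $\sum c_k/b_k<\infty$ and certain congruence and divisibility conditions hold. We drop all arithmetic assumptions and characterize spectrality: if $\mu$ exists and $\sum c_k/b_k<\infty$, then $\mu$ is spectral if and only if, for some $n$, the convolution of the first $n$ factors is spectral and, for all $k>n$, $b_k\mid N_k$ and $B_k$ is a complete residue system modulo $b_k$. We then show that summability is the best possible condition on the numbers $c_k$. Under a mild bound on the size of the digits, however, it can be relaxed in the theorem of Li, Miao and Wang to $\limsup c_k/(b_k-1)<1/2$, and the constant $1/2$ is sharp.
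\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures}
Write $e_\lambda(x)=e^{-2\pi i\lambda x}$. A Borel probability measure $\mu$ on $\R$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. It is \emph{frame spectral} if some family of exponentials is a frame for $L^2(\mu)$.

The subject began with Fuglede's work \cite{Fug} on spectral sets and translational tiles. Jorgensen and Pedersen \cite{JP} found the first singular continuous spectral measure. Their construction rests on a Hadamard triple (see Section \ref{pre}), and every such triple generates a spectral self-affine measure, by {\L}aba and Wang \cite{LW} on the line and by Dutkay, Haussermann and Lai \cite{DHL} in general. Strichartz \cite{Str} allowed the triple to change from one scale to the next. Spectrality may then fail, and many positive results go through the equi-positivity condition of \cite{AFL,DHL}.

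\subsection{Infinite convolutions}
For a finite set $A\sse\R$, let $\delta_A$ be the uniform probability measure on $A$. For $B\sse\Z$ with $\#B=b\ge2$, put
$$B^\circ=\{0,1,\dots,b-1\},\qquad c(B)=\#(B\sm B^\circ).$$
We call $B$ \emph{complete} if it is a complete residue system modulo $b$.

Throughout, $N_k\ge2$ are integers and $B_k\sse\Z$ are finite sets with $b_k=\#B_k\ge2$. We write $c_k=c(B_k)$, $M_0=1$, $M_k=N_1\cdots N_k$ and
$$\mu_n=\delta_{M_1^{-1}B_1}*\cdots*\delta_{M_n^{-1}B_n}.$$
If $\mu_n$ converges weakly to a probability measure $\mu$, we say that the \emph{infinite convolution} $\mu$ exists. In that case $\mu=\mu_n*\mu_{>n}$, where $\mu_{>n}$ is the convolution of the remaining factors, and $\nu_{>n}$ denotes the image of $\mu_{>n}$ under $x\mapsto M_nx$.

Li, Miao and Wang \cite[Theorem 1.4]{LMW} proved that $\mu$ exists and is spectral if the digits are nonnegative,
\begin{equation}\label{arith}
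b_k\mid N_k\quad\text{and}\quad B_k\equiv B_k^\circ \pmod{N_k}\qquad\text{for all }k,
\end{equation}
and
\begin{equation}\label{sum}
\sum_{k=1}^\f\frac{c_k}{b_k}<\f.
\end{equation}
This extends a theorem of An and He \cite{AH}, where $B_k=B_k^\circ$, and it yields singular spectral measures with unbounded support. Versions in $\R^d$ appear in \cite{Li,MZ3}. For general Hadamard triples, Miao and Zhao \cite{MZ1} considered
$$r_k=\#\big(B_k\sm\{0,1,\dots,N_k-1\}\big).$$
They proved spectrality when $\sum r_k/b_k<\f$, provided that a subsequence of the digit sets satisfies either the congruence in \eqref{arith} or a concentration condition.

Much less is known about necessity. If $B_k=B_k^\circ$ and $N_k\ge b_k$, then $\mu$ is spectral exactly when $b_k\mid N_k$ for all $k\ge2$; see \cite{MZ2} and also \cite{DaiHL,DengLi}. Miao and Zhao \cite{MZ2} obtained the same divisibility under three assumptions: every $B_k$ is complete, the family $\{\nu_{>n}\}$ is tight, and $\wh{\delta_{B_k}}$ has no zeros outside $b_k^{-1}\Z$. The last assumption can fail even when $c_k=1$, and \eqref{sum} gives no control on the number of zeros.

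\subsection{Main results}
Our main theorem characterizes spectrality under \eqref{sum} alone. It also covers many sequences for which \eqref{sum} fails. To describe these, put
$$V_n=\sum_{k>n}\frac1{b_k}\sum_{a\in B_k}\min\Big\{1,\frac{a^2}{(N_{n+1}\cdots N_k)^2}\Big\}$$
and consider the condition
\begin{equation}\label{tail}
\liminf_{n\to\f}V_n<\f.
\end{equation}
It holds, for instance, if $\sum_k b_k^{-1}\#\{a\in B_k:|a|>CN_k\}<\f$ for some $C$.

\begin{theorem}\label{main}
There is an absolute constant $\ep_0>0$ with the following property. Suppose that $\mu$ exists, and that either \eqref{sum} holds, or $\limsup c_k/b_k<\ep_0$ and \eqref{tail} holds. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is spectral.
\item[(ii)] $\mu_n$ is spectral for all sufficiently large $n$.
\item[(iii)] There is $n\ge1$ such that $\mu_n$ is spectral and, for every $k>n$, the set $B_k$ is complete and $b_k\mid N_k$.
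\end{enumerate}
If in addition $c_k\le\ep_0b_k$ for all $k$, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] Every $B_k$ is complete, and $b_k\mid N_k$ for every $k\ge2$.
\end{enumerate}
\end{theorem}

Under \eqref{sum}, the existence of $\mu$ is automatic when $N_k\ge b_k$, by the Borel--Cantelli lemma. The finite convolution in (iii) has to appear, because \eqref{sum} places no restriction on any finite number of digit sets.

The same method compares the spectra themselves, at arbitrary real scales.

\begin{theorem}\label{same}
Assume \eqref{sum}. Let $t_k$ be nonzero real numbers such that $\rho^\circ=\delta_{t_1B_1^\circ}*\delta_{t_2B_2^\circ}*\cdots$ exists. Then $\rho=\delta_{t_1B_1}*\delta_{t_2B_2}*\cdots$ exists, and the following hold.
\begin{enumerate}
\item[(i)] If every $B_k$ is complete, then every spectrum of $\rho^\circ$ is a spectrum of $\rho$.
\item[(ii)] If $c_k\le\ep_0b_k$ for all $k$ and $\rho$ is spectral, then every $B_k$ is complete, and $\rho$ and $\rho^\circ$ have exactly the same spectra.
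\end{enumerate}
\end{theorem}

In the setting of \cite{LMW}, the existence of one common spectrum follows from \cite{MZ3}. We next ask how far \eqref{sum} can be weakened as a sufficient condition. Under \eqref{tail}, almost half of the digits may be moved at every scale, and the Hadamard triples may be arbitrary.

\begin{theorem}\label{half}
Let $\{(N_k,B_k,L_k)\}$ be a sequence of Hadamard triples such that $\mu$ exists and \eqref{tail} holds. If
$$\limsup_{k\to\f}\frac{r_k}{b_k-1}<\frac12,$$
then $\mu$ has a spectrum contained in $\Z$. If the upper limit equals $1/2$, then $\mu$ need not be spectral, even when \eqref{arith} holds.
\end{theorem}

Note that $r_k=c_k$ under \eqref{arith}, and that \eqref{arith} and \eqref{sum} imply \eqref{tail}. If nothing is assumed about the size of the digits, then \eqref{sum} cannot be weakened at all.

\begin{theorem}\label{optimal}
Let $N_k\ge b_k\ge2$ and $0\le c_k\le b_k$ be any integers with $b_k\mid N_k$ and $\sum c_k/b_k=\f$. Then there are sets $B_k$ of nonnegative integers, satisfying \eqref{arith} with $\#B_k=b_k$ and $c(B_k)=c_k$, such that $\mu$ exists and has a $C^\f$ density. This measure is not frame spectral, and in particular not spectral.
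\end{theorem}

\begin{example}
(1) Let $N_k\ge b_k\ge1/\ep_0$ with $\sum1/b_k<\f$, and let $B_k=\{0,1,\dots,b_k-2,a_k\}$, where $a_k$ is any other integer. By Theorem \ref{main}, $\mu$ is spectral if and only if $a_k\equiv-1\pmod{b_k}$ for all $k$ and $b_k\mid N_k$ for all $k\ge2$. This family is treated in \cite{MZ2} when the congruences are assumed and every $b_k$ is odd.

(2) Let $b_k=4(k+1)^2$ and $N_k=2b_k$. Form $B_k$ from $B_k^\circ$ by adding $M_k$ to the digit $0$ and adding $N_k$ to each digit $a$ with $1\le a<b_k/4$. Then $c_k/b_k=r_k/b_k=1/4$ for every $k$, and $\mu$ exists and has unbounded support. It is spectral by Theorem \ref{half}.
\end{example}

The key to Theorem \ref{main} is a rigidity statement, Proposition \ref{factor}: if $c(B)\le\ep_0\#B$ and $\delta_B*\nu$ is spectral for \emph{some} probability measure $\nu$, then $B$ is complete and $\nu$ is spectral. We have not determined the best value of $\ep_0$ here; the set $\{0,2\}$ shows that $1/2$ is not admissible. The value plays no role in the equivalence of (i)--(iii) under \eqref{sum}.

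Rigidity of this kind was found by Kolountzakis and {\L}aba \cite{KL} for sets of measure $1$ and diameter less than $3/2$, and products with such a factor are studied in \cite{RV}. In our situation the diameter of $B$ is unrestricted. Other results on factors of spectral sets and measures can be found in \cite{GL,KLLL,Zhou}.

Section \ref{pre} collects some general facts. Section \ref{rigidity} establishes the rigidity statement. Theorem \ref{half} is proved in Section \ref{suff}, Theorems \ref{main} and \ref{same} in Section \ref{char}, and Theorem \ref{optimal} in Section \ref{opt}.

\section{Preliminaries}\label{pre}

We use the Fourier transform $\wh\rho(\xi)=\int e^{-2\pi i\xi x}\D\rho(x)$, and we write $m_B=\wh{\delta_B}$. The total variation norm is $\|\cdot\|$, and $\rho\wedge\sigma$ is the largest measure dominated by both $\rho$ and $\sigma$.

For an integer $N\ge2$ and finite sets $B,L\sse\Z$, we call $(N,B,L)$ a \emph{Hadamard triple} if $L$ is a spectrum of $\delta_{N^{-1}B}$. The elements of $B$ are then distinct modulo $N$, and after translating $L$ we may assume $0\in L$. If $B$ is complete and $b=\#B$, then $b^{-1}B^\circ$ is a spectrum of $\delta_B$. If also $b\mid N$, then $(N,B,(N/b)B^\circ)$ is a Hadamard triple.

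For a probability measure $\rho$ and a countable set $\Lambda$, let
$$Q_{\rho,\Lambda}(\xi)=\sum_{\lambda\in\Lambda}|\wh\rho(\xi+\lambda)|^2.$$
We say that $\Lambda$ is \emph{orthogonal} for $\rho$ if the $e_\lambda$, $\lambda\in\Lambda$, are orthogonal in $L^2(\rho)$. In that case $Q_{\rho,\Lambda}(\xi)$ is the squared norm of the projection of $e_{-\xi}$ onto their closed span, so $Q_{\rho,\Lambda}$ is continuous and at most $1$. The criterion of Jorgensen and Pedersen \cite{JP} says that $\Lambda$ is a spectrum of $\rho$ if and only if $Q_{\rho,\Lambda}\equiv1$. Compact support is not needed, since the exponentials always span a dense subspace of $L^2(\rho)$. The next lemma is a standard consequence.

\begin{lemma}\label{product}
Let $\sigma$ be a probability measure on $M^{-1}\Z$ with spectrum $G$. For each $\lambda\in G$, let $\Gamma_\lambda\sse M\Z$ be a spectrum of $\rho$. Then $\bigcup_{\lambda\in G}(\lambda+\Gamma_\lambda)$ is a spectrum of $\sigma*\rho$.
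\end{lemma}

\begin{proof}
The function $\wh\sigma$ has period $M$. Hence the elements of $G$ are distinct modulo $M$, the union is disjoint, and its function $Q$ equals $\sum_{\lambda\in G}|\wh\sigma(\xi+\lambda)|^2Q_{\rho,\Gamma_\lambda}(\xi+\lambda)=1$.
\end{proof}

\begin{lemma}\label{closed}
If $\Lambda$ is a spectrum of every $\rho_m$ and $\|\rho_m-\rho\|\to0$, then $\Lambda$ is a spectrum of $\rho$.
\end{lemma}

\begin{proof}
Clearly $\Lambda$ is orthogonal for $\rho$. Let $\Pi$ be the projection of $L^2(\rho)$ onto the closed span of the $e_\lambda$. Put $\sigma=\rho_m\wedge\rho$ and write $\sigma=g\rho=g_m\rho_m$. Parseval's identity in $L^2(\rho_m)$ gives
$$\|\Pi(ge_\xi)\|^2=\sum_{\lambda\in\Lambda}|\wh\sigma(\xi-\lambda)|^2=\int g_m^2\D\rho_m\ge\|\sigma\|^2.$$
Since $0\le g\le1$, we get $\|\Pi e_\xi\|\ge\|\sigma\|-(1-\|\sigma\|)^{1/2}$. The right side tends to $1$ as $m\to\f$.
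\end{proof}

The first half of the following proof is the uniformity argument of Dutkay and Lai \cite{DL}.

\begin{lemma}\label{disjoint}
Let $B\sse\Z$ be finite and let $\nu$ be a probability measure. If $\delta_B*\nu$ is spectral, then the measures $\nu*\delta_a$, $a\in B$, are mutually singular.
\end{lemma}

\begin{proof}
Let $b=\#B$, and let $\tau$ be the measure on $[0,1)$ obtained by reducing $\nu$ modulo $1$. Write $\nu=\sum_{n\in\Z}(f_n\tau)*\delta_n$. Then
$$\delta_B*\nu=\sum_{n\in\Z}(g_n\tau)*\delta_n,\qquad g_n=\frac1b\sum_{a\in B}f_{n-a},\qquad\sum_{n\in\Z} g_n=1\quad\tau\text{-a.e.}$$
Suppose that $g_n$ and $g_{n'}$ are bounded away from $0$ on a Borel set $E\sse[0,1)$. The functions $(1_E/g_n)(\cdot-n)$ and $(1_E/g_{n'})(\cdot-n')$ belong to $L^2(\delta_B*\nu)$, and their inner products with any $e_\lambda$ have the same modulus. By Parseval's identity, $\int_Eg_n^{-1}\D\tau=\int_Eg_{n'}^{-1}\D\tau$. It follows that for $\tau$-a.e.\ $x$ the nonzero numbers $g_n(x)$ are all equal. Thus $g_n(x)=1_S(n)/\#S$ for a finite set $S=S(x)$.

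For such $x$, only finitely many $f_n(x)$ are nonzero, and
$$\sum_{n\in S}z^n=\Big(\sum_{a\in B}z^a\Big)\Big(\frac{\#S}{b}\sum_nf_n(x)z^n\Big).$$
The first factor is monic with integer coefficients, so the coefficients of the second are nonnegative integers. All coefficients of the product are $0$ or $1$. Hence for each $n$ at most one $a\in B$ has $f_{n-a}(x)>0$, as required.
\end{proof}

\section{Rigidity of nearly consecutive factors}\label{rigidity}

A spectrum of $\delta_B*\nu$ will give rise to a family of projections in $L^2(\nu)$ which need not commute. We first show that such a family is exactly periodic.

\begin{proposition}\label{periodic}
There are absolute constants $K\in\N$ and $\eta\in(0,1/100)$ with the following property. Let $\{P_x\}_{x\in\R}$ be orthogonal projections in a Hilbert space such that
\begin{enumerate}
\item[(a)] $P_xP_y=0$ whenever $0<|x-y|\le K+3$ and $\dist(x-y,\Z\sm\{0\})>\eta$;
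\item[(b)] $\sum_x\varphi(x)P_x=(\int\varphi)I$ for all Schwartz functions $\varphi$ with $\wh\varphi$ supported in $[-\frac34,\frac34]$.
\end{enumerate}
Then $P_{x+1}=P_x$ for all $x$, and $\sum_{x\in[0,1)}P_x=I$.
\end{proposition}

\begin{proof}
Let $K\in\N$ and $\eta<1/100$ be arbitrary for now. The letter $C$ denotes absolute constants, independent of $K$ and $\eta$. Sums of operators are taken in the weak sense.

If $E$ is an interval of length at most $9/10$, then the $P_x$ with $x\in E$ are mutually orthogonal by (a). So $P(E)=\sum_{x\in E}P_x$ is a projection, and we denote its range by $H(E)$. Consequently, for a real Schwartz function $f$, the operators
$$P(f)=\sum_xf(x)P_x,\qquad\Delta(f)=P(f(\cdot-1))-P(f)=\sum_xf(x)(P_{x+1}-P_x)$$
are bounded and self-adjoint. Fix a real smooth function $\ell$ supported in $[-\frac14,\frac14]$ with $\ell(x)=x$ for $|x|\le\frac15$. Put
$$X_t=P(\ell(\cdot-t)),\qquad D=\sup_{t\in\R}\|X_{t+1}-X_t\|\le2\|\ell\|_\f.$$
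We shall prove that $D\le C(\eta+K^{-1})D$.

\smallskip
\emph{Step 1: approximate periodicity.} We claim that for every interval $E$ of length at most $4/5$,
\begin{equation}\label{propagate}
H(E)\sse H(E\pm1+[-\eta,\eta]).
\end{equation}
Choose a real Schwartz function $g$ with $\wh g$ supported in $[-\frac38,\frac38]$ and $\int x^2g^2<\frac{16}{25}\int g^2$. This is possible by approximation, because $\wh g(\xi)=\cos(4\pi\xi/3)1_{[-3/8,3/8]}(\xi)$ gives the ratio $4/9$. The function $\varphi_0(x)=(\frac{16}{25}-x^2)g(x)^2$ and its translates are allowed in (b). It has positive integral and is nonpositive for $|x|\ge4/5$.

Let $u$ be in the range of $P_x$. Put $E'=x+1+[-\eta,\eta]$ and $v=u-P(E')u$. If $y\in E'$, then $P_yv=0$. If $y\notin E'$ and $|y-x-1|\le4/5$, then $P_yu=0$ and $P_yP(E')=0$ by (a), so again $P_yv=0$. Hence
$$\|v\|^2\int\varphi_0=\sum_y\varphi_0(y-x-1)\|P_yv\|^2\le0,$$
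and $u\in H(E')$. The same argument applies to $x-1$, and \eqref{propagate} follows.

Call a unit vector $u$ \emph{localized at} $t$ if $u\in H(t+[-2\eta,2\eta])$. For such a vector,
\begin{align}
&P_yu=0&&\text{if }|y-t|\le K+2\text{ and }\dist(y-t,\Z)>3\eta,\label{loc1}\\
&u\in H(t+n+[-3\eta,3\eta])&&\text{if }n\in\Z\text{ and }|n|\le K+1.\label{loc2}
\end{align}
Indeed, \eqref{loc1} follows from (a). Then \eqref{loc2} follows by induction on $|n|$: the inclusion \eqref{propagate} gives it with $4\eta$ in place of $3\eta$, and \eqref{loc1} restores $3\eta$.

\smallskip
\emph{Step 2: local estimates.} Let $g$ now be any real smooth function supported in $[-\frac18,\frac18]$, and let $f=g(\cdot-t)$. We claim that
\begin{equation}\label{first}
\|\Delta(f)\|\le CD\|g\|_{C^4},
\end{equation}
and that every unit vector $u\in H(t+[-3\eta,3\eta])\cap H(t+1+[-3\eta,3\eta])$ satisfies
\begin{equation}\label{second}
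\big|\ip{\Delta(f)u}{u}-g'(0)\ip{(X_{t+1}-X_t)u}{u}\big|\le C\eta D\|g\|_{C^4}.
\end{equation}
Put $X=X_t$, $X'=X_{t+1}$ and $E=t+[-\frac16,\frac16]$. By \eqref{propagate}, the range of the self-adjoint operator $\Delta(f)$ lies in $H(E)$, so $\Delta(f)=\Delta(f)P(E)$. Every $v\in H(E)$ also lies in $H(t+1+[-\frac15,\frac15])$. Since $\ell$ is the identity on $[-\frac15,\frac15]$, we have $g(X)v=P(f)v$ and $g(X')v=P(f(\cdot-1))v$. Therefore
$$\Delta(f)=\big(g(X')-g(X)\big)P(E)=\int\wh g(\xi)\big(e^{2\pi i\xi X'}-e^{2\pi i\xi X}\big)P(E)\D\xi.$$
Duhamel's formula
$$e^{isX'}-e^{isX}=i\int_0^se^{i(s-r)X'}(X'-X)e^{irX}\D r$$
shows that $\|e^{isX'}-e^{isX}\|\le|s|D$. For $u$ as above, $\|Xu\|$ and $\|X'u\|$ are at most $3\eta$, so $e^{irX}u$ and $e^{irX'}u$ lie within $3\eta|r|$ of $u$. The same formula then gives
$$\big|\ip{(e^{isX'}-e^{isX})u}{u}-is\ip{(X'-X)u}{u}\big|\le3\eta s^2D.$$
As $\int(|\xi|+\xi^2)|\wh g(\xi)|\D\xi\le C\|g\|_{C^4}$, both claims follow.

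\smallskip
\emph{Step 3: linearization.} For a real Schwartz function $F$, let
$$\|F\|_*=\max_{0\le j\le4}\sup_x(1+x^2)|F^{(j)}(x)|.$$
Let $u$ be localized at $t$, and put $y_n=\ip{(X_{t+n+1}-X_{t+n})u}{u}$. Then
\begin{equation}\label{linear}
\Big|\ip{\Delta(F(\cdot-t))u}{u}-\sum_{|n|\le K}F'(n)y_n\Big|\le C\|F\|_*(\eta+K^{-1})D.
\end{equation}
To see this, fix a smooth partition of unity $\chi_j=\chi(\cdot-j/8)$, $j\in\Z$, with $\chi$ supported in $[-\frac3{32},\frac3{32}]$. Note that $\chi=1$ near $0$. Write $F=\sum_jF\chi_j$. By \eqref{first}, the terms with $|j|>8K$ contribute at most $C\|F\|_*D/K$. If $|j|\le8K$ and $8\nmid j$, the support of $\chi_j$ is at distance at least $1/32>3\eta$ from $\Z$, so the term vanishes by \eqref{loc1}. If $j=8n$ with $|n|\le K$, then by \eqref{loc2} and \eqref{second} the term differs from $F'(n)y_n$ by at most $C\eta D\|F\|_*/(1+n^2)$. Summing gives \eqref{linear}.

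\smallskip
\emph{Step 4: a test function.} Fix a real even smooth function $\kappa$ supported in $[-\frac34,\frac34]$ with $\sum_n\kappa(\cdot+n)=1$. Then $\kappa=1$ on $[-\frac14,\frac14]$, $\wh\kappa(0)=1$, and $\wh\kappa$ vanishes on $\Z\sm\{0\}$. The function $\varphi(x)=\int_{x-1}^x\wh\kappa$ is allowed in (b) and has integral $1$. By Poisson summation, $\sum_n\varphi(\cdot+n)=1$. Hence
$$F(x)=\sum_{n\ge1}(\varphi-\kappa)(x+n)=-\sum_{n\le0}(\varphi-\kappa)(x+n)$$
is a Schwartz function with $F(\cdot-1)-F=\varphi-\kappa$. For $m\in\Z$, the series for $F'(m)$ telescopes to $-\wh\kappa(m)$. By (b),
$$\Delta(F(\cdot-t))=I-P(\kappa(\cdot-t)),$$
and this operator annihilates every vector localized at $t$. So \eqref{linear} gives
\begin{equation}\label{y0}
|y_0|\le C(\eta+K^{-1})D
\end{equation}
for every $t$ and every $u$ localized at $t$.

\smallskip
\emph{Step 5: conclusion.} Fix $s\in\R$. Put $T=X_{s+1}-X_s=\Delta(\ell(\cdot-s))$ and $W=s+[-\frac13,\frac13)$. By \eqref{propagate}, $T=P(W)TP(W)$. If $u$ is localized at some $t\in W$, we apply \eqref{linear} to the function $\ell(\cdot+t-s)$, which vanishes near every nonzero integer. Together with \eqref{y0}, this gives
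\begin{equation}\label{form}
|\ip{Tu}{u}|\le C(\eta+K^{-1})D.
\end{equation}
For $x\in W$ and $|y-s|\le1/4$, condition (a) shows that $P_xP_y=P_xP_{y+1}=0$ unless $|x-y|\le\eta$. Thus $P_xTP_{x'}=0$ whenever $x,x'\in W$ and $|x-x'|>2\eta$.

Divide $W$ into consecutive half-open intervals $W_j$ of length $2\eta$, the last one possibly shorter. Then $T$ is block tridiagonal with respect to $H(W)=\bigoplus_jH(W_j)$. By \eqref{form}, the compression of $T$ to each $H(W_j\cup W_{j+1})$, being self-adjoint, has norm at most $C(\eta+K^{-1})D$. The same bound therefore holds for every block, and $\|T\|$ is at most three times this bound. Taking the supremum over $s$, we obtain $D\le C(\eta+K^{-1})D$.

Now fix $K$ and $\eta$ with $C(\eta+K^{-1})<1$. Then $D=0$. By \eqref{first}, $\Delta(f)=0$ for all real smooth $f$ with small support. So for each vector $u$ the locally finite measures $\sum_x\|P_xu\|^2\delta_x$ and $\sum_x\|P_{x+1}u\|^2\delta_x$ coincide, which means that $P_{x+1}=P_x$. Finally, (b) with the function $\varphi$ of Step 4 gives $\sum_{x\in[0,1)}P_x=I$.
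\end{proof}

With these $K$ and $\eta$, we fix $\ep_0\in(0,1/8)$ such that
\begin{equation}\label{ep0}
2\ep_0<\min\Big\{\Big|\frac{\sin\pi s}{\pi s}\Big|:|s|\le K+3,\ \dist(s,\Z\sm\{0\})\ge\eta\Big\}.
\end{equation}

\begin{proposition}\label{factor}
Let $B\sse\Z$ satisfy $\#B=b\ge2$ and $c(B)\le\ep_0b$. Let $\nu$ be any probability measure on $\R$, and suppose that $\Lambda$ is a spectrum of $\delta_B*\nu$. Then the following hold.
\begin{enumerate}
\item[(i)] $B$ is complete, and $\Lambda+\Z$ is invariant under translation by $1/b$.
\item[(ii)] If $T$ is obtained by selecting one coset of $\Z$ inside each coset of $b^{-1}\Z$, then $\Lambda\cap T$ is a spectrum of $\nu$.
\item[(iii)] $\Lambda$ is a spectrum of $\delta_{B'}*\nu$ for every complete set $B'$ with $\#B'=b$.
\end{enumerate}
\end{proposition}

Selections as in (ii) are used in \cite{MZ2}, under the assumptions on $B$ recalled in the introduction; see also \cite{Zhou}.

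\begin{proof}
For distinct $\lambda,\lambda'\in\Lambda$ we have $m_B(\lambda-\lambda')\wh\nu(\lambda-\lambda')=0$. Since $m_B=1$ on $\Z$, the functions $e_\lambda$ with $\lambda\in\Lambda\cap(\theta+\Z)$ are orthonormal in $L^2(\nu)$. Let $\Pi_\theta$ be the projection onto their closed span. Then
\begin{equation}\label{orth}
\Pi_\theta\Pi_{\theta'}=0\qquad\text{if }\theta-\theta'\notin\Z\text{ and }m_B(\theta-\theta')\ne0.
\end{equation}
We check that $P_x=\Pi_{x/b}$ satisfies the hypotheses of Proposition \ref{periodic}. For $s\notin\Z$,
$$|m_B(s/b)|\ge|m_{B^\circ}(s/b)|-\frac{2c(B)}b\ge\Big|\frac{\sin\pi s}{\pi s}\Big|-2\ep_0.$$
So (a) follows from \eqref{ep0} and \eqref{orth}.

Let $f\in L^2(\nu)$. For $a\in B$, let $f_a$ be the density of $(f\nu)*\delta_a$ with respect to $\delta_B*\nu$. By Lemma \ref{disjoint}, the $f_a$ are mutually orthogonal in $L^2(\delta_B*\nu)$, each with squared norm $b\|f\|^2$. Also $\ip{f_a}{e_\lambda}_{\delta_B*\nu}=e^{2\pi i\lambda a}\ip f{e_\lambda}_\nu$. Parseval's identity for the pairs $f_a,f_{a'}$ therefore gives
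\begin{equation}\label{gap}
\sum_{\theta\in[0,1)}e^{2\pi ij\theta}\|\Pi_\theta f\|^2=
\begin{cases}b\|f\|^2,&j=0,\\0,&j\in(B-B)\sm\{0\}.\end{cases}
\end{equation}
If $0<j\le3b/4$, then $B^\circ$ contains $b-j>2c(B)$ pairs with difference $j$. Each of the $c(B)$ elements of $B^\circ\sm B$ belongs to at most two of them, so $\pm j\in B-B$. For $\varphi$ as in (b), Poisson summation and \eqref{gap} now give
$$\sum_x\varphi(x)\|P_xf\|^2=\frac1b\sum_{|j|\le3b/4}\wh\varphi(j/b)\sum_{\theta\in[0,1)}e^{2\pi ij\theta}\|\Pi_\theta f\|^2=\wh\varphi(0)\|f\|^2.$$
This proves (b), and we conclude that
\begin{equation}\label{Pi}
\Pi_{\theta+1/b}=\Pi_\theta,\qquad\sum_{\theta\in[0,1/b)}\Pi_\theta=I.
\end{equation}

Since $\Lambda+\Z=\{\theta:\Pi_\theta\ne0\}$, this set is invariant under translation by $1/b$. For $\theta\in\Lambda$ we have $\Pi_\theta\Pi_{\theta+j/b}\ne0$, so \eqref{orth} gives $m_B(j/b)=0$ for $0<j<b$. Hence $B$ is complete. For (ii), \eqref{Pi} gives
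$$Q_{\nu,\Lambda\cap T}(\xi)=\sum_{\theta\in[0,1/b)}\|\Pi_\theta e_{-\xi}\|^2=1.$$
For (iii), it gives
$$Q_{\delta_{B'}*\nu,\Lambda}(\xi)=\sum_{\theta\in[0,1/b)}\|\Pi_\theta e_{-\xi}\|^2\sum_{j=0}^{b-1}|m_{B'}(\xi+\theta+j/b)|^2=1,$$
because the inner sum is $1$ when $B'$ is complete.
\end{proof}

\section{The proof of Theorem \ref{half}}\label{suff}

In this section we assume the hypotheses of the first assertion of Theorem \ref{half}, with $0\in L_k$. Fix $\theta\in(0,1/2)$ and $k_0$ such that $r_k\le\theta(b_k-1)$ for $k>k_0$. Fix $V$ such that the set $\cN=\{n>k_0:V_n\le V\}$ is infinite.

Let $\omega_k$ be independent random variables, uniformly distributed on $B_k$. Since $\mu$ exists, the series $\sum\omega_k/M_k$ converges almost surely \cite{JW}. The variable $Y_n=M_n\sum_{k>n}\omega_k/M_k$ has distribution $\nu_{>n}$. Put
$$\cD_{m,n}=\sum_{m<k\le n}\frac{M_n}{M_k}B_k,\qquad\cD_n=\cD_{0,n},\qquad\beta_n=b_1\cdots b_n.$$
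Different choices of digits give elements of $\cD_{m,n}$ that are distinct modulo $M_n/M_m$. Also, $M_nY_0$ is the sum of $Y_n$ and an independent uniform element of $\cD_n$.

We first show that $\mu$ is singular with respect to its nonzero integer translates, by following the carries in an addition. For each $k$ and each $j\in\Z$, choose a permutation $\pi_{k,j}$ of $B_k$ such that $\pi_{k,j}(a)\equiv a+j\pmod{N_k}$ whenever $B_k$ meets the class of $a+j$. For $j\notin\Z$, let $\pi_{k,j}$ be the identity. The \emph{chain started from $j$ at level $m$} is defined by $J_m=j$ and
$$\omega_k'=\pi_{k,J_k}(\omega_k),\qquad J_{k-1}=\frac{\omega_k-\omega_k'+J_k}{N_k}\qquad(k=m,m-1,\dots,1).$$
Given $\{\omega_l:l>k\}$, each of $\omega_k$ and $\omega_k'$ is uniform on $B_k$. In particular, $(\omega'_k)_{k\le m}$ has the same distribution as $(\omega_k)_{k\le m}$. Moreover,
\begin{equation}\label{carry}
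\frac{J_n}{M_n}=\frac j{M_m}+\sum_{n<k\le m}\frac{\omega_k-\omega_k'}{M_k}.
\end{equation}
We say that the chain is \emph{alive at level $n$} if $J_n\in\Z\sm\{0\}$, and \emph{dead} otherwise. A chain that is dead at one level is dead at all lower levels.

\begin{lemma}\label{conc}
There are $R\in\N$ and $p>0$ such that the following hold for every $n\in\cN$.
\begin{enumerate}
\item[(i)] $\PP(Y_n\in I_n)\ge p$ for some half-open interval $I_n$ of length $1$.
\item[(ii)] For every $m>n$ and every $j$, the chain started from $j$ at level $m$ satisfies $\PP(|J_n-jM_n/M_m|\le R)\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k>n$, call $a\in B_k$ large if $|a|>M_k/M_n$, and let $q_k$ be the proportion of large digits. Then $q_k\le r_k/b_k\le\theta$ and $\sum_{k>n} q_k\le V$. Hence
$$\prod_{k>n}(1-2q_k)\ge\exp\Big(-\frac{2V}{1-2\theta}\Big)=:2p_0.$$
Choose $R\in\N$ with $4V/R^2\le p_0$, and let $p=p_0/(2R)$.

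Replace the large digits in $Y_n$ by $0$. Almost surely this changes only finitely many terms, and the variances of the new terms add up to at most $V$. By Chebyshev's inequality, the new sum lies in a fixed open interval of length $2R$ with probability at least $1-p_0$. With probability at least $2p_0$, no digit is large. So $Y_n$ lies in that interval with probability at least $p_0$, and (i) follows.

For (ii), successive conditioning shows that with probability at least $2p_0$ none of the digits $\omega_k,\omega_k'$, $n<k\le m$, is large. The truncated versions of $M_n\sum_{n<k\le m}\omega_k/M_k$ and $M_n\sum_{n<k\le m}\omega_k'/M_k$ have the same mean, and variance at most $V$. So their difference has second moment at most $4V$. Now use Chebyshev's inequality and \eqref{carry}.
\end{proof}

Let $s_n(m,\ep)$ be the largest probability of being alive at level $n$, among the chains started at level $m$ from integers $j$ with $|j|\le\ep M_m$.

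\begin{lemma}\label{die}
For every $n\ge0$, the number $\alpha_n=\lim_{\ep\to0}\limsup_{m\to\f}s_n(m,\ep)$ is zero.
\end{lemma}

\begin{proof}
The sequence $\alpha_n$ is nondecreasing; let $\alpha$ be its limit. Let $k>k_0$, condition on $\{\omega_l:l>k\}$, and suppose that $J_k$ is a positive integer. With probability at least
$$1-\frac{2r_k+1}{b_k}\ge\frac{(1-2\theta)(b_k-1)}{b_k}\ge\frac{1-2\theta}2$$
we have $0\le\omega_k\le N_k-2$ and $0\le\omega_k'\le N_k-1$. In that case $-1<J_{k-1}<J_k$. If $J_k$ is a negative integer, we exchange the roles of $\omega_k$ and $\omega_k'$. So with conditional probability at least $(1-2\theta)/2$, either the chain dies or $|J_{k-1}|\le|J_k|-1$.

Put $h=R+1$ and $p'=p((1-2\theta)/2)^h$. Let $n\in\cN$ with $n\ge k_0+h$, and let $\gamma>0$. Choose $n'>n$ such that
$$\PP\Big(\Big|\sum_{n'<k\le m}\frac{\omega_k}{M_k}\Big|>\frac1{3M_n}\Big)\le\gamma\qquad\text{for all }m>n'.$$
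Start a chain at a level $m>n'$ from an integer $j$ with $|j|\le M_m/(3M_n)$. By \eqref{carry}, $|J_{n'}|M_n/M_{n'}\le1$ with probability at least $1-2\gamma$. Given such a value of $J_{n'}$, Lemma \ref{conc}(ii) shows that $|J_n|\le h$ with probability at least $p$. By the first paragraph, the conditional probability that the chain is dead at level $n-h$ is therefore at least $p'$. It follows that
$$\alpha_{n-h}\le2\gamma+(1-p')\alpha_{n'}\le2\gamma+(1-p')\alpha.$$
Letting $\gamma\to0$, and then $n\to\f$ in $\cN$, we get $\alpha=0$.
\end{proof}

\begin{lemma}\label{nooverlap}
For every $l\in\Z\sm\{0\}$, the measures $\mu$ and $\mu*\delta_l$ are mutually singular.
\end{lemma}

\begin{proof}
Let $\gamma,\ep>0$, and choose $q\in\N$ with $(1-p/2)^q\le\gamma$. Fix $m$. For $n\in\cN$ with $n>m$, the set $T_n=(M_m/M_n)(\cD_{m,n}+I_n)$ meets each coset of $\Z$ at most once. On the event $E_n=\{Y_n\in I_n\}$ we have $Y_m\in T_n$.

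The event $E_n$ depends only on $\{\omega_k:k>n\}$. Approximating by events that depend on finitely many digits, we see that $\PP(A\cap E_n)-\PP(A)\PP(E_n)\to0$ for every event $A$ determined by the digits. Hence we can choose $n_1,\dots,n_q$ one after another so that the probability that no $E_{n_i}$ occurs is at most $(1-p/2)^q$. The set $S=T_{n_1}\cup\dots\cup T_{n_q}$ then meets each coset of $\Z$ at most $q$ times, and $\nu_{>m}(S)\ge1-\gamma$.

Let $\sigma$ be the restriction of $\nu_{>m}$ to $S\cap[-\ep M_m/2,\ep M_m/2]$. Since $Y_m/M_m\to0$ almost surely, $\|\sigma\|\ge1-2\gamma$ when $m$ is large. The numbers $w_j=\|\sigma\wedge(\sigma*\delta_j)\|$ vanish for $|j|>\ep M_m$, and
$$\sum_{j\in\Z}w_j\le\sum_{j\in\Z}\sigma(S+j)\le q.$$
The operation $\wedge$ is subadditive in each argument. After dilating by $M_m$, we obtain
$$\|\mu\wedge(\mu*\delta_l)\|\le4\gamma+\sum_{j\in\Z}\frac{w_j}{\beta_m}\#\{(d,d')\in\cD_m^2:d-d'+j=lM_m\}.$$
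Suppose that $d-d'+j=lM_m$ and that $\omega_1,\dots,\omega_m$ are the digits of $d$. Reducing successively modulo $N_m,N_{m-1},\dots$, we see that the chain started from $j$ at level $m$ produces the digits of $d'$ and has $J_0=l$. Hence
$$\|\mu\wedge(\mu*\delta_l)\|\le4\gamma+q\,s_0(m,\ep).$$
Let $m\to\f$, then $\ep\to0$, and then $\gamma\to0$, and apply Lemma \ref{die}.
\end{proof}

The next lemma takes the place of equi-positivity. By a \emph{finite spectrum} of an infinite convolution we mean a subset of $\Z$ that is a spectrum of the convolution of its first $m$ factors, for some $m$. By Lemma \ref{product} and the fact that $0\in L_k$, such a set can be enlarged to one for any greater $m$.

\begin{lemma}\label{capture}
There is $\zeta\in(0,1)$ such that, for every $n\ge0$ and $\xi\in\R$, some finite spectrum $\Gamma$ of $\nu_{>n}$ satisfies $Q_{\nu_{>n},\Gamma}(\xi)\ge\zeta$.
\end{lemma}

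\begin{proof}
Take a nonzero even smooth function $g\ge0$ supported in $[-\frac18,\frac18]$, and let $\psi=g*g/\|g\|_2^2$. Then $0\le\psi\le\psi(0)=1$, $\wh\psi\ge0$, and $a_0=\min_{[-1,1]}\wh\psi>0$. By Poisson summation, $\sum_{l\in\Z}\wh\psi(\cdot+l)=1$. We take $\zeta=a_0p^2/2$. Deleting the first $n$ triples preserves our hypotheses and the constant $p$, so it suffices to treat $\nu_{>0}=\mu$.

Let $m\in\cN$ and $M=M_m$, and let $L\sse\Z$ be a spectrum of $\mu_m$. It has $\beta_m$ elements, which are distinct modulo $M$. For $t=0,1,\dots,M-1$, the set
$$\Gamma_t=\{\lambda\in L+t+M\Z:-M/2\le\xi+\lambda<M/2\}$$
is also a spectrum of $\mu_m$. Each integer $\lambda$ in this window lies in exactly $\beta_m$ of the sets $\Gamma_t$. By Poisson summation,
\begin{align*}
\frac1M\sum_{t=0}^{M-1}Q_{\mu,\Gamma_t}(\xi)&\ge\frac{\beta_m}M\sum_{\lambda\in\Z}\psi\Big(\frac{\xi+\lambda}M\Big)|\wh\mu(\xi+\lambda)|^2\\
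&=\beta_m\sum_{l\in\Z}e^{2\pi il\xi}\iint\wh\psi\big(M(x-y+l)\big)\D\mu(x)\D\mu(y).
\end{align*}
With probability at least $p^2/\beta_m$, two independent digit sequences agree in their first $m$ terms and both have $Y_m\in I_m$. So the term $l=0$ is at least $a_0p^2=2\zeta$. It remains to show that
$$\Phi_m(x,y)=\beta_m\sum_{l\ne0}\wh\psi\big(M_m(x-y+l)\big)$$
tends to $0$ in $L^1(\mu\times\mu)$.

This kernel is symmetric and nonnegative. Since the elements of $\cD_m$ are distinct modulo $M$,
$$\int\Phi_m(x,y)\D\mu(y)\le\E\sum_{d\in\cD_m}\sum_{l\in\Z}\wh\psi(Mx-Y_m-d+lM)\le1\qquad\text{for all }x.$$
By Lemma \ref{nooverlap}, there is a Borel set $A$ with $\mu(A)=1$ and $\mu(A+l)=0$ for all $l\ne0$. Given $\gamma>0$, choose a compact set $F\sse A\sm\bigcup_{l\ne0}(A+l)$ with $\mu(F)\ge1-\gamma$. There is $a_1>0$ such that $|x-y+l|\ge a_1|l|$ for all $x,y\in F$ and $l\in\Z$. As $\beta_m\le M_m$ and $\wh\psi$ decays rapidly, $\Phi_m\to0$ uniformly on $F\times F$. The complement of $F\times F$ contributes at most $2\gamma$ to the integral. Thus for large $m\in\cN$, one of the sets $\Gamma_t$ has the required property.
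\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
As in \cite{AFL,DHL}, the spectrum will be an increasing union of finite spectra. Write $Q_F=Q_{\mu,F}$. We claim that for every finite spectrum $F$ of $\mu$ and every $\xi\in\R$, there is a finite spectrum $F'\supseteq F$ with
\begin{equation}\label{gain}
1-Q_{F'}(\xi)\le(1-\zeta/2)(1-Q_F(\xi)).
\end{equation}
We may assume that $Q_F(\xi)<1$. Since $Q_{\mu_n,F}(\xi)\to Q_F(\xi)$, there are a large $n$ and a spectrum $G$ of $\mu_n$ with $F\sse G\sse\Z$ and
$$\sum_{\lambda\in G\sm F}|\wh{\mu_n}(\xi+\lambda)|^2=1-Q_{\mu_n,F}(\xi)\ge\frac{1-Q_F(\xi)}2.$$
For $\lambda\in G\sm F$, let $\Gamma_\lambda$ be given by Lemma \ref{capture} for $\nu_{>n}$ at the point $(\xi+\lambda)/M_n$. For $\lambda\in F$, let $\Gamma_\lambda=L_{n+1}$. Enlarge these finitely many sets so that they are spectra of the same finite convolution. By Lemma \ref{product}, $F'=\bigcup_{\lambda\in G}(\lambda+M_n\Gamma_\lambda)$ is a finite spectrum of $\mu$ containing $F$. Moreover,
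$$Q_{F'}(\xi)\ge Q_F(\xi)+\sum_{\lambda\in G\sm F}|\wh{\mu_n}(\xi+\lambda)|^2\,Q_{\nu_{>n},\Gamma_\lambda}\Big(\frac{\xi+\lambda}{M_n}\Big),$$
which gives \eqref{gain}.

Start from $F=L_1$, and apply the claim along a sequence of points $\xi$ in which every rational number occurs infinitely often. The union $\Lambda\sse\Z$ of the resulting sets is orthogonal for $\mu$, and $Q_\Lambda=1$ at every rational point. By continuity, $\Lambda$ is a spectrum of $\mu$.

For the last assertion, let $b\ge3$ be odd. Take $N_k=b$ for all $k$, $B_1=\{0,1,\dots,b-1\}$, and $B_k=2B_1$ for $k\ge2$. Then \eqref{arith} and \eqref{tail} hold, and $r_k=(b-1)/2$ for $k\ge2$. The measure $\mu$ is a dilate of $\delta_{B_1}*\nu_{>1}$, and $\nu_{>1}$ is the uniform distribution on $[0,2]$. By Lemma \ref{disjoint}, $\mu$ is not spectral.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{same}}\label{char}

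The necessary conditions require neither \eqref{sum} nor \eqref{tail}.

\begin{proposition}\label{necessary}
Let $n\ge1$, and suppose that $c_k\le\ep_0b_k$ for all $k\ge n$.
\begin{enumerate}
\item[(i)] If $\mu_m$ is spectral for some $m\ge n$, then $B_k$ is complete for $n\le k\le m$, and $b_k\mid N_k$ for $n<k\le m$.
\item[(ii)] If $\mu$ exists and is spectral, then $B_k$ is complete for all $k\ge n$, $b_k\mid N_k$ for all $k>n$, and $\mu_n$ is spectral.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the arithmetic assertions of (i) and (ii) together. Completeness follows from Proposition \ref{factor}(i) after dilating the measure by $M_k$.

Let $k>n$, with $k\le m$ in case (i), and suppose that $N_k/b_k\notin\Z$. After dilation by $M_{k-1}$, the measure takes the form $\delta_{B_{k-1}}*\delta_{N_k^{-1}B_k}*\sigma$. Let $\Lambda$ be a spectrum of it containing $0$. Select one coset of $\Z$ in each coset of $b_{k-1}^{-1}\Z$, in such a way that $\Z$ is selected and $N_k/b_k+\Z$ is not. This is possible because $b_{k-1}\ge2$. Proposition \ref{factor}(ii) gives a spectrum $\Gamma$ of $\delta_{N_k^{-1}B_k}*\sigma$ that contains $0$ and misses $N_k/b_k+\Z$. On the other hand, Proposition \ref{factor}(i), applied to $B_k$ and $N_k^{-1}\Gamma$, shows that $\Gamma$ meets $N_k/b_k+N_k\Z$. This is a contradiction.

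It remains to show in case (ii) that $\mu_n$ is spectral. Let $\Lambda$ be a spectrum of $\mu$, and fix $\xi\in\R$. We remove the factors of $\mu_{>n}$ by random selections. For each $k>n$ and each coset of $(M_k/b_k)\Z$ that meets $\Lambda$, select one of its $b_k$ cosets of $M_k\Z$, the coset $\lambda+M_k\Z$ being selected with probability
$$\big|m_{B_k}\big((\xi+\lambda)/M_k\big)\big|^2.$$
These probabilities add up to $1$ because $B_k$ is complete. Make all these countably many choices independently.

Let $\Lambda_m$ be the set of $\lambda\in\Lambda$ for which $\lambda+M_k\Z$ is selected for all $n<k\le m$, and let $\Gamma=\bigcap_m\Lambda_m$. By Proposition \ref{factor}(ii) and induction, $\Lambda_m$ is a spectrum of $\mu_n*\mu_{>m}$. Since $\wh{\mu_{>m}}\to1$ pointwise, $\Gamma$ is orthogonal for $\mu_n$. In particular, $\Gamma$ is finite and $Q_{\mu_n,\Gamma}\le1$. Each $\lambda\in\Lambda$ belongs to $\Gamma$ with probability $|\wh{\mu_{>n}}(\xi+\lambda)|^2$, so
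$$\E\,Q_{\mu_n,\Gamma}(\xi)=Q_{\mu,\Lambda}(\xi)=1.$$
Thus for each $\xi$ there is a finite set $\Gamma\sse\Lambda$ with $Q_{\mu_n,\Gamma}(\xi)=1$. As $\Lambda$ has only countably many finite subsets, one of them serves for uncountably many $\xi$. For this set the real analytic function $Q_{\mu_n,\Gamma}$ is identically $1$, so $\mu_n$ is spectral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis, $c_k\le\ep_0b_k$ for all large $k$. By Proposition \ref{necessary}, each of (i) and (ii) implies (iii).

Assume (iii). For $k>n$, the triple $(N_k,B_k,(N_k/b_k)B_k^\circ)$ is a Hadamard triple, so (ii) follows from Lemma \ref{product}. Also $b_k\le N_k$ for these $k$. Hence for all large $k$,
$$\frac{r_k}{b_k-1}\le\frac{2c_k}{b_k}\le2\ep_0<\frac14.$$
If \eqref{sum} holds, then $V_m\le\frac43+\sum_kc_k/b_k$ for $m\ge n$, so \eqref{tail} holds in both cases. Theorem \ref{half}, applied to the triples with $k>n$, shows that $\mu_{>n}$ has a spectrum contained in $M_n\Z$. By Lemma \ref{product}, $\mu=\mu_n*\mu_{>n}$ is spectral. This proves (i).

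Finally, suppose that $c_k\le\ep_0b_k$ for all $k$. Then (i) implies (iv) by Proposition \ref{necessary} with $n=1$. Conversely, (iv) implies (iii) with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
Couple a uniform element of $B_k$ with a uniform element of $B_k^\circ$ so that they differ with probability $c_k/b_k$, independently for different $k$. By the Borel--Cantelli lemma, $\rho$ exists. Let $\rho_m$ be obtained from $\rho^\circ$ by replacing $B_k^\circ$ with $B_k$ for $k\le m$. The coupling gives
$$\|\rho_m-\rho\|\le2\sum_{k>m}\frac{c_k}{b_k}\longrightarrow0.$$
Suppose that every $B_k$ is complete, and let $\Lambda$ be a spectrum of $\rho^\circ$. Applying Proposition \ref{factor}(iii) to one factor at a time, after a dilation, we see that $\Lambda$ is a spectrum of every $\rho_m$. Lemma \ref{closed} now gives (i).

In case (ii), every $B_k$ is complete by Proposition \ref{factor}(i), so (i) applies. Proposition \ref{factor}(iii) also allows us to replace $B_k$ with $B_k^\circ$. The same argument, with $\rho$ and $\rho^\circ$ exchanged, shows that every spectrum of $\rho$ is a spectrum of $\rho^\circ$.
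\end{proof}

\section{Optimality of the summability condition}\label{opt}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $q_k=c_k/b_k$, $S_0=1$, $S_k=1+q_1+\dots+q_k$ and $H_k=\lceil M_{k-1}/S_k^2\rceil$. Then $S_k\to\f$, and
$$\sum_{k\ge1}\frac{q_k}{S_k^2}\le\int_1^\f\frac{\D x}{x^2}=1.$$
Let $U_{k,a}$ be independent random variables, uniformly distributed on $\{1,\dots,H_k\}$, and define
$$B_k=\{a+N_kU_{k,a}:0\le a<c_k\}\cup\{c_k,\dots,b_k-1\}.$$
Every outcome satisfies \eqref{arith} and has $c(B_k)=c_k$. The elements of $M_k^{-1}B_k$ are nonnegative, and their mean is at most
$$\frac{1+q_kH_k}{M_{k-1}}\le\frac2{M_{k-1}}+\frac{q_k}{S_k^2}.$$
This is summable, so $\mu$ always exists.

Let $|\xi|\ge1$, and suppose that $S_k^2\le|\xi|\le2^{k-2}$. Then $|\xi|\le M_{k-1}/2$, and
$$\big|\E\,e^{-2\pi i\xi U_{k,a}/M_{k-1}}\big|\le\frac1{H_k|\sin(\pi\xi/M_{k-1})|}\le\frac{M_{k-1}}{2H_k|\xi|}\le\frac12.$$
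Expand $|m_{B_k}(\xi/M_k)|^2$ as an average over the $b_k^2$ ordered pairs of digits. At least $c_k(b_k-1)\ge q_kb_k^2/2$ of these pairs consist of two different digits, at least one of them random. By independence, each such term has expectation of modulus at most $1/2$. Hence
$$\E\,|m_{B_k}(\xi/M_k)|^2\le1-q_k/4\le e^{-q_k/4}.$$
The sum of the $q_k$ with $S_k^2\le|\xi|$ is at least $|\xi|^{1/2}-2$, and the indices with $2^{k-2}<|\xi|$ contribute at most $2+\log_2|\xi|$ to it. Since the sets $B_k$ are independent,
$$\E\,|\wh\mu(\xi)|^2\le\exp\Big(-\frac{|\xi|^{1/2}-\log_2|\xi|-4}4\Big).$$
So almost surely $\int|\xi|^{2j}|\wh\mu(\xi)|^2\D\xi<\f$ for every $j\ge0$, and then $\mu$ has a $C^\f$ density $g$.

That such a measure has no Fourier frame is known from \cite{DL}; we recall the short argument. Suppose that there is a frame of exponentials with bounds $C_1\le C_2$. Let $g(x),g(y)>0$, and let $s>0$ be small. In $L^2(\mu)$, the functions $1_{[x,x+s]}/g$ and $1_{[y,y+s]}/g$ have inner products of equal modulus with every $e_\lambda$. Therefore
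$$C_1\int_x^{x+s}\frac{\D t}{g(t)}\le C_2\int_y^{y+s}\frac{\D t}{g(t)}.$$
Letting $s\to0$ gives $g(x)\ge C_1g(y)/C_2$. This is impossible, because a continuous probability density on $\R$ takes arbitrarily small positive values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} L.-X. An, X. Fu and C.-K. Lai, \emph{On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem}, Adv. Math. 349 (2019), 84--124.

\bibitem{AH} L.-X. An and X.-G. He, \emph{A class of spectral Moran measures}, J. Funct. Anal. 266 (2014), 343--354.

\bibitem{DaiHL} X.-R. Dai, X.-G. He and K.-S. Lau, \emph{On spectral $N$-Bernoulli measures}, Adv. Math. 259 (2014), 511--531.

\bibitem{DengLi} Q.-R. Deng and M.-T. Li, \emph{Spectrality of Moran-type self-similar measures on $\R$}, J. Math. Anal. Appl. 506 (2022), 125547.

\bibitem{DHL} D. E. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

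\bibitem{DL} D. E. Dutkay and C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.

\bibitem{Fug} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GL} R. Greenfeld and N. Lev, \emph{Spectrality and tiling by cylindric domains}, arXiv:1602.08850.

\bibitem{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. 38 (1935), 48--88.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{KL} M. N. Kolountzakis and I. {\L}aba, \emph{Tiling and spectral properties of near-cubic domains}, Studia Math. 160 (2004), 287--299.

\bibitem{KLLL} M. N. Kolountzakis, C.-K. Lai, K. Lai and J. Li, \emph{Spectrality of factors of product spectral measures}, arXiv:2607.01500.

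\bibitem{LW} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LMW} W. Li, J. J. Miao and Z. Wang, \emph{Weak convergence and spectrality of infinite convolutions}, Adv. Math. 404 (2022), 108425; arXiv:2204.13907.

\bibitem{Li} Y.-Q. Li, \emph{Spectrality and supports of infinite convolutions in $\R^d$}, arXiv:2407.05101.

\bibitem{MZ1} J. J. Miao and H. Zhao, \emph{Existence and spectrality of infinite convolutions generated by infinitely many admissible pairs}, arXiv:2312.16863.

\bibitem{MZ2} J. J. Miao and H. Zhao, \emph{Orthogonal bases of exponential functions for infinite convolutions}, arXiv:2406.05373.

\bibitem{MZ3} J. J. Miao and H. Zhao, \emph{Existence, equivalence and spectrality of infinite convolutions in $\R^d$}, arXiv:2506.06670.

\bibitem{RV} A. Ramabadran and J. van Vliet, \emph{Spectrality of product sets with a perturbed interval factor}, arXiv:2508.15159.

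\bibitem{Str} R. S. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

\bibitem{Zhou} T. Zhou, \emph{Spectrality of convolution and product measures: a block decomposition approach}, arXiv:2610.33987.

\end{thebibliography}

\end{document}
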